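# Cooperative capacity with distributed state information: a one-inequality converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miretti, Kobayashi, Gesbert and de Kerret proved that Shannon strategies achieve the common-message capacity of a multiple-access channel whose encoders have different causal observations of the state. We give a short, self-contained proof of the full theorem, including the cost constraints. The converse is the exact evaluation of one relative entropy, between the law of the code and a law that runs the code backwards. The same calculation proves their Gaussian capacity theorem with $\min(|\mathcal S_1|,|\mathcal S_2|)+1$ data streams in place of $|\mathcal S_1|+|\mathcal S_2|$. We show that this number is best possible.

## 1. The theorem

We use the model of [1]. Alphabets are finite until Section 4, and $\log$ is to base 2.

The state tuples $(S_i,S_{1i},S_{2i},S_{Ri})$ are i.i.d. with an arbitrary joint law. The channel $p(y|x_1,x_2,s)$ is memoryless. The message $W=(W_0,W_1,W_2)$ is uniform and independent of the states, and $W_j$ takes $2^{\lceil nR_j\rceil}$ values. Encoder $k\in\{1,2\}$ sends
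$$X_{ki}=\phi_{ki}(W_0,W_k,S_k^{i}),\qquad\text{subject to}\qquad \frac1n\sum_{i=1}^n \mathbb E\,b_k(X_{ki})\le\Gamma_k .$$
Here $b_k\ge0$ is a cost function. We assume $\Gamma_k\ge\min b_k$, since otherwise no code exists. The decoder outputs $\psi(Y^n,S_R^n)$.

A rate triple is achievable if the average error probability can be made to tend to zero. Let $C_0$ and $C_{\rm sum}$ be the suprema of $R_0$ and of $R_0+R_1+R_2$ over achievable triples.

**Theorem 1** ([1, Theorem 1 and Remark 1]).
$$C_0=C_{\rm sum}=\max I(U;Y\mid S_R).\tag{1}$$
*The maximum is over finite-valued $U$ independent of $(S,S_1,S_2,S_R)$, and functions $X_k=f_k(U,S_k)$ with $\mathbb E\,b_k(X_k)\le\Gamma_k$.*

## 2. Previous proofs and what is new

Shannon [2] proved the theorem for one encoder, and Caire and Shamai [3] allowed imperfect state information. I know two routes to Theorem 1.

**The proof in [1].** The converse introduces the auxiliary variables $(W_0,S_1^{i-1},S_2^{i-1})$. It then runs a fourteen-step chain using Fano's inequality, the chain rule, two Markov chains and a time-sharing variable. Achievability is deduced from the Slepian–Wolf theorem for multiple-access channels with a common message.

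**The route through strategies.** One can regard the encoders' current maps from observations to symbols as the channel input, as Şen, Alajaji, Yüksel and Como [4] do for private messages. Past observations then become noisy feedback, which does not increase point-to-point capacity (Kramer [5, Theorem 2]). The shortest version I know adapts the textbook feedback converse [6, §7.12]. It needs the chain rule and four inequalities:

- Fano's inequality;
- subadditivity of entropy;
- the fact that conditioning reduces entropy;
- concavity of mutual information.

Both routes bound the mutual information between the message and the received block. The obstacle is that the encoders react to past observations that the receiver does not see. The law of the received block given the message is therefore a sum over hidden histories, and in general it has no product form.

**The proof here** never forms that sum. It keeps the hidden observations and compares the code with a second law in which they have the same conditional factors. These factors cancel, leaving the identity
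$$D(P\|Q)=nI(p)+1-(1-\varepsilon)\log(M+1)$$
for any code with $M$ messages and error probability $\varepsilon$. Here $I(p)$ is already a feasible value of the objective in (1).

The whole converse is thus $D(P\|Q)\ge0$. It uses no Fano inequality, no chain rule, no multi-letter entropy and no separate single-letterization step. Achievability uses only the law of large numbers and Markov's inequality. No coding theorem is quoted.

**Credit for the ingredients.** Strategies and the random-coding argument are Shannon's [2, 7]. Comparing a code with a law that has independent outputs is classical, and is the basis of the meta-converse [8]. Replacing a posterior by a convenient reverse channel is the usual variational device [9]. The contribution is the single comparison law (3) below, which does both and also cancels the hidden observations. I have not found this proof in the literature.

Section 4 applies the argument to the Gaussian common-message theorem of [1] and sharpens it. The full three-message regions that [1] obtains in special cases are not treated here.

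## 3. Proof of Theorem 1

### 3.1 Notation

Write $Z=(Y,S_R)$ for what the receiver sees and $A=(S_1,S_2)$ for what the encoders see.

A *strategy* is a pair $t=(\alpha_1,\alpha_2)$ of maps $\alpha_k:\mathcal S_k\to\mathcal X_k$. Using it once means sending $X_k=\alpha_k(S_k)$. Let $c_k(t)$ be the resulting expected cost of encoder $k$. Factor the resulting law of $(Z,A)$ as
$$V(z|t)\,B(a|z,t),$$
where $B(\cdot|z,t)$ is an arbitrary probability vector if $V(z|t)=0$.

For a law $p$ on strategies, put
$$q(z)=\sum_tp(t)V(z|t),\qquad I(p)=\sum_{t,z}p(t)V(z|t)\log\frac{V(z|t)}{q(z)} .$$
Call $p$ *feasible* if $\sum_tp(t)c_k(t)\le\Gamma_k$ for $k=1,2$. Let $C$ be the maximum of the continuous function $I$ over the compact set of feasible laws.

The number $C$ is the right side of (1). Indeed, $(U,f_1,f_2)$ defines the random strategy $T=(f_1(U,\cdot),f_2(U,\cdot))$ with the same costs, and every law $p$ of $T$ arises by taking $U=T$. Given $U$, the law of $Z$ is $V(\cdot|T)$. Hence $I(p)=I(U;Z)$, which equals $I(U;Y|S_R)$ because $U$ is independent of $S_R$.

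### 3.2 Converse

Take a code with $M$ values of $W$ and error probability $\varepsilon$. At time $i$ the encoders use the strategy
$$t_i=\big(\phi_{1i}(w_0,w_1,s_1^{i-1},\cdot),\ \phi_{2i}(w_0,w_2,s_2^{i-1},\cdot)\big),$$
which is a function of $(w,a^{i-1})$. So $(W,Z^n,A^n)$ has the law
$$P(w,z^n,a^n)=\frac1M\prod_{i=1}^nV(z_i|t_i)\,B(a_i|z_i,t_i).\tag{2}$$

Let $p$ be the average of the laws of $T_1,\dots,T_n$, with output law $q$. The states at time $i$ are independent of $T_i$. Hence $p$ is feasible, and the average of the laws of the pairs $(T_i,Z_i)$ is $p(t)V(z|t)$.

Now run the code backwards. Draw the outputs i.i.d. from $q$. By a fair coin, take the message to be either the decoder's answer or uniform. Then fill in the encoders' observations. This gives
$$Q(w,z^n,a^n)=\frac{1+M\,\mathbf 1\{w=\psi(z^n)\}}{2M}\prod_{i=1}^nq(z_i)\,B(a_i|z_i,t_i).\tag{3}$$
Summing over $a_n,\dots,a_1$ in that order, then over $w$, then over $z^n$, gives $1$. Also $Q>0$ wherever $P>0$.

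By Jensen's inequality, $\mathbb E_P\log(Q/P)\le\log\sum Q=0$. The factors $B$ cancel in $P/Q$, so
$$\begin{aligned}
0\le\mathbb E_P\log\frac PQ&=\sum_{i=1}^n\mathbb E_P\log\frac{V(Z_i|T_i)}{q(Z_i)}-\mathbb E_P\log\frac{1+M\,\mathbf 1\{W=\psi(Z^n)\}}2\\
&=nI(p)+1-(1-\varepsilon)\log(M+1).
\end{aligned}\tag{4}$$
Thus $(1-\varepsilon)\log M\le nC+1$. Letting $n\to\infty$ and $\varepsilon\to0$ gives $C_0\le C_{\rm sum}\le C$.

### 3.3 Achievability

Let $0\le R<R'<C$; if $C=0$ there is nothing to prove. Let $t^\circ$ be a strategy in which each encoder always sends a cheapest symbol. Mix a small positive amount of $t^\circ$ into an optimal law, to obtain a feasible $p$ with $I(p)>R'$.

Use only a common message, with $M=2^{\lceil nR\rceil}$ values. Draw strategies $T_i(w)$ i.i.d. from $p$. To send $w$, the encoders use $T_i(w)$ at time $i$. The decoder chooses a message maximizing
$$L_w=\prod_{i=1}^n\frac{V(Z_i|T_i(w))}{q(Z_i)}.$$
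Each of the following events has probability tending to zero.

1. *$L_W\le2^{nR'}$.* The variable $\log L_W$ is a sum of $n$ i.i.d. terms of mean $I(p)>R'$, so the law of large numbers applies.
2. *$L_v>2^{nR'}$ for some $v\ne W$.* An unsent codeword is independent of $Z^n$, so its $L_v$ has mean $1$. By Markov's inequality, the event has probability at most $M2^{-nR'}$.
3. *The sent codeword is over budget: $\frac1n\sum_ic_k(T_i(W))>\Gamma_k$ for some $k$.* If $\Gamma_k>\min b_k$, the mixing made the mean cost less than $\Gamma_k$, and the law of large numbers applies. If $\Gamma_k=\min b_k$, feasibility forces $c_k=\Gamma_k$ on the support of $p$.

Fix a codebook for which the union of these events has at most its average probability. Send $(t^\circ,\dots,t^\circ)$ in place of each over-budget codeword, leaving the decoder unchanged. This code meets both cost constraints, and its error probability is at most that of the union. Hence $C_0\ge C$. ∎

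**Remark.** The converse uses only that $t_i$ is a function of $(w,a^{i-1},z^{i-1})$. So the capacity is unchanged if the encoders exchange their past observations, as noted in [1], and also receive output feedback. The proof is the same for any number of encoders.

## 4. The Gaussian theorem, with the optimal number of streams

The second part of [1] studies the channel
$$Y=HX+N,\qquad X=(X_1,X_2)^{\mathsf T}\in\mathbb C^2,\qquad b_k(x)=|x|^2 .$$
The $2\times2$ fading matrix $H$ is i.i.d. with an arbitrary law and is known to the receiver. The noise $N\sim\mathcal{CN}(0,I_2)$ is independent of it. Encoder $k$ sees a function $S_k$ of $H$ with $m_k<\infty$ values. We discard values of probability zero and put $m=\min(m_1,m_2)$.

A *$d$-stream precoder* $g$ assigns a row vector $g_k(s)\in\mathbb C^d$ to each value $s$ of $S_k$. It is feasible if $\mathbb E\|g_k(S_k)\|^2\le\Gamma_k$ for $k=1,2$. Let $G$ be the matrix with rows $g_1(S_1)$ and $g_2(S_2)$, and put
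$$\Lambda=I_2+HGG^*H^*,\qquad F(g)=\mathbb E\log\det\Lambda,\qquad F_d=\sup_{g\text{ feasible}}F(g).$$

Theorem 3 of [1] states that $C_0=F_{m_1+m_2}$, achieved by $X=GU$ with $U\sim\mathcal{CN}(0,I)$. Proposition 4 there saves one stream, by an argument that needs $\max(m_1,m_2)\ge2$. Proposition 3 gives a channel that needs three streams. The best general bound is left open.

**Theorem 2.**

*(a) For every $d\ge m+1$, we have $C_0=F_d$. The supremum is attained, and the capacity is achieved by linear precoding of Gaussian codewords.*

*(b) For all $m_1,m_2\ge1$, there is a channel with $F_m<C_0$.*

### Proof of (a)

Take $Z=(H,Y)$, with densities relative to the law of $H$ times Lebesgue measure. Now $A$ is a function of $Z$, so the factors $B$ are not needed.

For a precoder $g$, let $q_g$ be the density under which $Y\sim\mathcal{CN}(0,\Lambda)$ given $H$. Consider one channel use with a random strategy $T$, independent of $(H,N)$, such that
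$$\mathbb E[XX^*\mid H]=GG^*.\tag{5}$$
Then $\mathbb E[YY^*\mid H]=\Lambda$, so $Y^*\Lambda^{-1}Y$ and $\|N\|^2$ both have mean $2$. Dividing the two Gaussian densities gives
$$\mathbb E\log\frac{V(Z|T)}{q_g(Z)}=\mathbb E\Big[\log\det\Lambda+\big(Y^*\Lambda^{-1}Y-\|N\|^2\big)\log e\Big]=F(g).\tag{6}$$

*Converse.* Given a code, form $p$ as in §3.2; it has finite support. Regard the functions $\xi_{k,s}:(\alpha_1,\alpha_2)\mapsto\alpha_k(s)$ as vectors in $L^2(p)$, with inner product $\langle\xi,\eta\rangle=\mathbb E_p[\xi\bar\eta]$.

By symmetry assume $m_1=m$. Let $\Pi$ be the orthogonal projection onto the span of the $\xi_{1,s}$, and identify this span isometrically with a subspace of $\mathbb C^m$. Define an $(m+1)$-stream precoder by
$$g_1(s)=(\xi_{1,s},\,0),\qquad g_2(s)=\big(\Pi\xi_{2,s},\ \|\xi_{2,s}-\Pi\xi_{2,s}\|\big).$$
(This is the complete bipartite case of the construction behind the treewidth bound on Gram dimension [10].)

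The definition preserves every norm and every inner product $\langle\xi_{1,s},\xi_{2,s'}\rangle$. These numbers determine $\mathbb E[XX^*\mid H]$ when $T\sim p$. So (5) holds and $g$ is feasible.

Use $q_g$ in place of $q$ in (3). By (6), calculation (4) gives
$$(1-\varepsilon)\log(M+1)\le nF(g)+1 .$$
Hence $C_0\le F_{m+1}$. Padding with zeros gives $F_{m+1}\le F_d$.

*Achievability.* Let $g$ be a feasible $d$-stream precoder and let $0<\rho<1$. Let $p$ be the law of the strategy $\alpha_k(s)=\rho\,g_k(s)U$, where $U\sim\mathcal{CN}(0,I_d)$. Its output density is exactly $q_{\rho g}$, so $I(p)=F(\rho g)$ by (6).

Apply §3.3 with $t^\circ=0$, with the scaling by $\rho$ replacing the mixing. The law of large numbers applies even if $F(\rho g)=\infty$, because the integrand in (6) has integrable negative part. Thus $C_0\ge F(\rho g)$. Letting $\rho\uparrow1$, monotone convergence gives $C_0\ge F(g)$.

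*Attainment.* Let $g^\circ$ have constant orthogonal rows with squared norms $\Gamma_1,\Gamma_2$. If $F(g^\circ)=\infty$, then $g^\circ$ is a maximizer. Otherwise, note that the feasible precoders form a compact set, on which $GG^*\preceq c\,\mathrm{diag}(\Gamma_1,\Gamma_2)$ for a constant $c\ge1$. So $\log\det\Lambda$ is at most its value at $g^\circ$ plus $2\log c$. By dominated convergence $F$ is continuous, and it attains its maximum. ∎

### Proof of (b)

Assume $m=m_1\le m_2$ and take $\Gamma_1=\Gamma_2=1$. Let $(S_1,S_2)$ be uniform on $\{1,\dots,m_1\}\times\{1,\dots,m_2\}$. Call a pair $(s,s')$ *special* if $s=s'<m$. When $(S_1,S_2)=(s,s')$, let
$$H=\frac{\theta_{ss'}}{\sqrt2}\begin{pmatrix}1&1\\0&0\end{pmatrix}\ \text{ if the pair is special},\qquad H=\frac{\theta_{ss'}}{\sqrt2}\,I_2\ \text{ otherwise}.$$
The $\theta_{ss'}$ are distinct complex numbers of modulus one, so $S_1$ and $S_2$ are functions of $H$.

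Write $u=g_1(s)$, $v=g_2(s')$ and $\tau=\|u\|^2+\|v\|^2$. For a special pair,
$$\det\Lambda=1+\tfrac12\|u+v\|^2\le1+\tau,$$
with equality exactly when $u=v$. For any other pair,
$$\det\Lambda=\big(1+\tfrac12\|u\|^2\big)\big(1+\tfrac12\|v\|^2\big)-\tfrac14|\langle u,v\rangle|^2\le(1+\tau/4)^2,$$
with equality exactly when $u\perp v$ and $\|u\|=\|v\|$.

Both $\ln(1+\tau)$ and $2\ln(1+\tau/4)$ are strictly concave, with slope $1/3$ at $\tau=2$. Therefore
$$\ln\det\Lambda\le\beta+(\tau-2)/3,$$
where $\beta=\ln3$ for special pairs and $\beta=\ln(9/4)$ otherwise.

Feasibility gives $\mathbb E\tau\le2$, so $F(g)\ln2\le\mathbb E\beta$. Equality holds if and only if:

- all the vectors $g_k(s)$ are unit vectors;
- $g_1(s)=g_2(s)$ for $s<m$;
- $g_1(s)\perp g_2(s')$ for every non-special pair.

These conditions hold in $\mathbb C^{m+1}$ for $g_1(s)=e_s$, with $g_2(s')=e_{s'}$ when $s'<m$ and $g_2(s')=e_{m+1}$ when $s'\ge m$.

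They cannot hold in $\mathbb C^m$. For $s<r\le m$ they give $g_1(s)=g_2(s)\perp g_1(r)$, and they make $g_2(m)$ orthogonal to every $g_1(s)$. So $g_1(1),\dots,g_1(m),g_2(m)$ would be $m+1$ orthonormal vectors.

Since $H$ takes finitely many values, $F$ is continuous and the supremum $F_m$ is attained. Hence $F_m<F_{m+1}=C_0$. ∎

The case $m_1=m_2=2$ recovers Proposition 3 of [1]. In the Gaussian numerical example of [1], where $m_1=16$ and $m_2=8$, part (a) lowers the sufficient number of streams from 23 to 9.

## References

1. L. Miretti, M. Kobayashi, D. Gesbert and P. de Kerret, "Cooperative multiple-access channels with distributed state information," *IEEE Trans. Inf. Theory* 67 (2021). arXiv:1911.07899.
2. C. E. Shannon, "Channels with side information at the transmitter," *IBM J. Res. Dev.* 2 (1958).
3. G. Caire and S. Shamai, "On the capacity of some channels with channel state information," *IEEE Trans. Inf. Theory* 45 (1999).
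4. N. Şen, F. Alajaji, S. Yüksel and G. Como, "On the multiple access channel with asymmetric noisy state information at the encoders," arXiv:1201.4109.
5. G. Kramer, "Information networks with in-block memory," *IEEE Trans. Inf. Theory* 60 (2014). arXiv:1206.5389.
6. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
7. C. E. Shannon, "Certain results in coding theory for noisy channels," *Information and Control* 1 (1957).
8. Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory* 56 (2010).
9. D. Barber and F. Agakov, "The IM algorithm: a variational approach to information maximization," *NIPS*, 2003.
10. M. Laurent and A. Varvitsiotis, "A new graph parameter related to bounded rank positive semidefinite matrix completions," *Math. Program.* 145 (2014). arXiv:1204.0734.
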